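\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[The blow-up set of the Keller--Segel system]{Localized smoothing and the size of the blow-up set for the Keller--Segel system in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

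\begin{document}

\begin{abstract}
We show that the blow-up set of a finite-mass solution of the parabolic-elliptic Keller--Segel system in $\R^n$, $n\ge3$, has finite $(n-2)$-dimensional Hausdorff measure, bounded by a constant times the mass. No symmetry or blow-up rate is assumed. The known blow-up on circles in $\R^3$ shows that the exponent cannot be lowered there. We also prove that the critical $L^{n/2}$ norm tends to infinity near every blow-up point, and that blow-up cannot occur after a time depending only on the mass. These results follow from a localized smoothing effect of the kind known for the Navier--Stokes equations. The main obstacle is that the local mass does not control the local energy of the chemical field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the singularities of the parabolic-elliptic Keller--Segel system
\begin{equation}\label{KS}\tag{KS}
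\left\lbrace
\begin{aligned}
\p_t u&=\Delta u-\dv(u\nabla v)\\
v&=(-\Delta)^{-1}u
\end{aligned}
\right.
\end{equation}
in $\R^n$, $n\ge3$. It models chemotaxis and self-gravitating Brownian particles. Throughout, $0\le u_0\in L^1\cap L^\infty$ has mass $M>0$, and $u$ is the solution with data $u_0$ on its maximal interval of existence $[0,T)$; see Proposition~\ref{pro:lwp}. If $T<\infty$, the \emph{blow-up set} $\cS$ consists of the points $x$ such that $u$ is unbounded on $B_r(x)\times(T-r^2,T)$ for all small $r>0$.

The scaling of \eqref{KS} leaves invariant the density ratio
\[
\theta(x,r,t):=r^{2-n}\int_{B_r(x)}u(y,t)\,dy .
\]
Since mass is conserved, this suggests the following question.
\begin{quote}
\emph{Does the blow-up set always have codimension at least two?}
\end{quote}
In planar domains the answer is classical: Senba and Suzuki~\cite{SS01} proved that $\cS$ is finite. See \cite{CGMN24} for the present state of the planar theory, and Suzuki and Takahashi~\cite{ST08} for capacity estimates of blow-up sets in scalar parabolic problems.

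For $n\ge3$, solutions are global if the data are small in $L^{n/2}$ or in the critical Morrey space \cite{Bil95,CPZ04,LR13}. Many kinds of singularities are known, including self-similar ones \cite{BCKSV99}, Dirac masses formed by collapsing shells \cite{HMV97,CGMN23}, and concentrating steady states \cite{HQSW26}. Final profiles have been described for several classes of radial solutions \cite{GMS11,SW19,CS26}. Hou, Nguyen and Song~\cite{HNS25} and Buseghin, D\'avila, del Pino and Musso~\cite{BDPM25} constructed solutions in $\R^3$ that blow up on circles. For general solutions, however, we know of no earlier bound on the size of $\cS$.

We answer the question with an idea from the Navier--Stokes equations. Jia and \v Sver\'ak~\cite{JS14} found that local information at one time gives local smoothness shortly afterwards, even if the rest of the solution obeys only a supercritical bound. Barker and Prange~\cite{BP20} deduced, by contraposition, that critical norms concentrate at singular points. Albritton, Barker and Prange~\cite{ABP23} showed that this scheme survives much stronger nonlocal effects, provided that $\ep$-regularity is proved under the weak control on the nonlocal term that is actually available. We follow their plan, with the drift $\nabla v$ in the role of the pressure. There are three obstacles.

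\begin{enumerate}[leftmargin=*]
\item The planar proof rests on the estimate $|\frac{d}{dt}\int u\varphi|\le C(M)\|\varphi\|_{C^2}$, obtained by symmetrization. For $n\ge3$ the symmetrized kernel behaves like $|x-y|^{2-n}$. The motion of mass is then controlled by the energy $\int|\nabla v|^2$ rather than by $M$.
\item The local mass does not bound the local energy. The planar steady state $u=e^v=8d^2(d^2+x_1^2+x_2^2)^{-2}$, viewed as a local solution in $\R^n$, has bounded mass in $B_1$, while $\int_{B_1}|\nabla v|^2\sim\log(1/d)$.
\item Solutions of arbitrarily small mass can blow up. Smallness of $\theta$ at one scale is therefore useful only if small, dense aggregates can be shown to be short-lived.
\end{enumerate}

Below, $\ep_*$, $\gamma$ and $C$ are positive constants depending only on $n$, and $Q_r(x,t):=B_r(x)\times(t-r^2,t)$.

\begin{theorem}[Localized smoothing, global setting]\label{thm:global}
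Let $x_0\in\R^n$, $t_1\ge0$ and $r>0$ satisfy $t_1+r^2\le T$. If
\[
\sup_{\rho\ge r}\theta(x_0,\rho,t_1)\le\ep_*,
\]
then $u\le r^{-2}$ in $Q_{r/2}(x_0,t_1+r^2)$.
\end{theorem}

Nothing is assumed at scales below $r$. The existence of the solution up to time $t_1+r^2$ takes the place of such an assumption. A local form of this theorem, stated below, characterizes the blow-up set.

\begin{theorem}[Concentration]\label{thm:conc}
Suppose that $T<\infty$. As $t\uparrow T$, $u(\cdot,t)$ converges weakly to a measure $\mu$ of mass $M$. The set $\cS$ is nonempty and compact, and
\begin{equation}\label{eq:conc}
\cS=\Big\{x\in\R^n:\ \limsup_{\rho\to0}\rho^{2-n}\mu(B_\rho(x))\ge\gamma\Big\}.
\end{equation}
\end{theorem}

The next statement is our main result.

\begin{theorem}[Size of the blow-up set]\label{thm:main}
Suppose that $T<\infty$. Then $\cH^{n-2}(\cS\cap A)\le C\mu(A)$ for every Borel set $A$. In particular,
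\[
\cH^{n-2}(\cS)\le CM .
\]
Moreover, for every $x\in\cS$ and $r>0$,
\begin{equation}\label{eq:crit}
\lim_{t\uparrow T}\|u(\cdot,t)\|_{L^{n/2}(B_r(x))}=\infty .
\end{equation}
\end{theorem}

The deduction from Theorem~\ref{thm:conc} takes only a few lines.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the upper $k$-density of a Radon measure $\mu$ is at least $c$ on a Borel set, then $\mu\ge c\,\cH^k$ on that set \cite[Theorem 2.56]{AFP00}. Together with \eqref{eq:conc}, this proves the first claim. If \eqref{eq:crit} fails, weak compactness shows that $\mu$ has a density $g\in L^{n/2}$ on $B_r(x)$. Then $\rho^{2-n}\mu(B_\rho(x))\le C\|g\|_{L^{n/2}(B_\rho(x))}\to0$ as $\rho\to0$, which contradicts \eqref{eq:conc}.
\end{proof}

\begin{remark}
The first assertion is a counterpart, at the first singular time, of the Caffarelli--Kohn--Nirenberg theorem~\cite{CKN82}. The second corresponds to Seregin's $L^3$ criterion~\cite{Ser12}. For $n=3$, the solutions in \cite{HNS25,BDPM25} show that $\cH^1(\cS)$ can be positive. For every $n$, a planar blow-up solution extended trivially is singular on a plane of codimension two, although its mass is infinite. We do not treat bounded domains or the fully parabolic system.
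\end{remark}

At a fixed point $x_0$, the ratio $\theta$ need not be small at macroscopic scales. For Theorem~\ref{thm:conc} we therefore replace the large scales by a background condition. We also allow the distinguished time to lie anywhere in the time interval, with the convention $u(\cdot,T):=\mu$.

\begin{theorem}[Localized smoothing, local setting]\label{thm:local}
Let $x_0\in\R^n$, $0<r\le R$ and $I=[t_0-r^2,t_0)\subset[0,T)$. Assume that
\begin{equation}\label{eq:background}
\sup_{t\in I}\int_{\R^n}\frac{R\,u(y,t)\,dy}{\max(R,|y-x_0|)^{n-1}}+\frac1{R^n}\int_I\int_{B_R(x_0)}|\nabla v|^2\le\ep_*,
\end{equation}
and that, for a single time $t_1\in\overline I$,
\begin{equation}\label{eq:onetime}
\sup_{r\le\rho\le R}\theta(x_0,\rho,t_1)\le\ep_* .
\end{equation}
Then $u\le r^{-2}$ in $Q_{r/2}(x_0,t_0)$.
\end{theorem}

At large scales, the same estimates exclude late blow-up and blow-up in infinite time.

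\begin{theorem}[Large times]\label{thm:late}
If $T<\infty$, then $T\le CM^{2/(n-2)}$. If $T=\infty$, then $\|u(\cdot,t)\|_{L^\infty}\le CMt^{-n/2}$ for all $t\ge CM^{2/(n-2)}$.
\end{theorem}

\subsection*{Strategy of the proof}
As in \cite{ABP23}, we pass from $\ep$-regularity to localized smoothing, and from there to concentration. The $\ep$-regularity criterion comes from iterating an estimate over one scale, in which the solution is compared with a solution of the linear equation. This method goes back to Lin~\cite{Lin98}. We do not subtract a strong solution as in \cite{JS14,ABP23}. We propagate smallness of a scaled quantity centered at one point, in the spirit of Kang, Miura and Tsai~\cite{KMT21}.

For the Navier--Stokes equations, such arguments rely on the local energy inequality. Our substitute is the main new ingredient, Proposition~\ref{pro:cacc}. Roughly, it says that in a region where the mass stays below $\ep$, the space-time energy is $O(\ep/\log(1/\ep))$. The attraction is then negligible compared with the diffusion.

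\subsection*{Notation}
We write $a\les b$ or $a=O(b)$ for bounds whose constant depends only on $n$, and $B_r:=B_r(0)$. The heat kernel is $\Gamma_s(x):=(4\pi s)^{-n/2}e^{-|x|^2/4s}$. Subscripts $s$ and $\rho$ denote parameters, never derivatives. For matrices, $F:G:=\sum_{ij}F_{ij}G_{ij}$. Spatial integrals without a domain are over $\R^n$. A \emph{cut-off between} $B_a$ \emph{and} $B_b$ is a function in $C_c^\infty(B_b;[0,1])$ that equals $1$ on $B_a$ and has the natural bounds on its derivatives.

\section{Preliminaries}

The stress tensor $\TT:=\nabla v\otimes\nabla v-\frac12|\nabla v|^2\Id$ satisfies $\dv\TT=-u\nabla v$. Hence, for smooth $\varphi$ with compact support in space,
\begin{equation}\label{eq:weak}
\frac d{dt}\int u\varphi=\int u(\p_t+\Delta)\varphi+\int\TT:\nabla^2\varphi .
\end{equation}
For an interval $I\subset[0,T)$, we use the scale-invariant quantities
\begin{align*}
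Y(x,r,t)&:=\int\frac{r\,u(y,t)\,dy}{\max(r,|y-x|)^{n-1}}=(n-1)r\int_r^\infty\theta(x,\rho,t)\frac{d\rho}{\rho^2},\\
E(x,r;I)&:=r^{-n}\int_I\int_{B_r(x)}|\nabla v|^2,\\
W(x,r;I)&:=\sup_{t\in I}Y(x,r,t)+E(x,r;I).
\end{align*}
Note that $\theta\le Y\le Mr^{2-n}$. If $z=(x,t)$ and $r^2\le t<T$, we put $Z(z,r):=W(x,r;[t-r^2,t])$.

If $B_\rho(x)\subset B_r(x_0)$, then $\max(r,|y-x_0|)\le(r/\rho)\max(\rho,|y-x|)$ for all $y$. Thus
\begin{equation}\label{eq:mono}
W(x,\rho;I')\le(r/\rho)^n\,W(x_0,r;I)\qquad\text{for }I'\subset I .
\end{equation}
Splitting the integral for $Y$ at the radius $r/16$ gives, for $0<\kappa\le1/16$,
\begin{equation}\label{eq:split}
Y(x,\kappa r,t)\le(n-1)\kappa r\int_{\kappa r}^{r/16}\theta(x,\rho,t)\frac{d\rho}{\rho^2}+16^{n-1}\kappa\,Y(x,r,t).
\end{equation}

\begin{lemma}[Heat extensions]\label{lem:heat}
Let $g\ge0$ be bounded and nonzero, and let $g_s:=\Gamma_s*g$. For $0<\rho\le s$ and $y,z\in\R^n$,
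\begin{align}
g_\rho(z)&\le(s/\rho)^{n/2}g_s(z),\label{eq:G1}\\
g_s(y)&\le2^{n/2}e^{|y-z|^2/4s}g_{2s}(z).\label{eq:G2}
\end{align}
Moreover,
\begin{multline}\label{eq:cov}
\frac1{4s}\iint(x-y)\otimes(x-y)\,\Gamma_s(x-z)\Gamma_s(y-z)g(x)g(y)\,dx\,dy\\
=g_s(z)^2\big(\Id+2s\nabla^2\log g_s(z)\big).
\end{multline}
In particular, $\nabla^2\log g_s\ge-\frac1{2s}\Id$.
\end{lemma}

The last assertion is Hamilton's matrix Harnack inequality~\cite{Ham93} in $\R^n$.

\begin{proof}
The first two inequalities hold for the kernels. For \eqref{eq:G2}, use $|z-w|^2\le2|y-w|^2+2|y-z|^2$. The measure $\Gamma_s(x-z)g(x)\,dx$ has mass $g_s(z)$. Its first and second moments about $z$ are $2s\nabla g_s(z)$ and $4s^2\nabla^2g_s(z)+2sg_s(z)\Id$. Writing $x-y=(x-z)-(y-z)$ and expanding gives \eqref{eq:cov}.
\end{proof}

We will also use that $|x|^j\Gamma_s(x)\le C_js^{j/2}\Gamma_{2s}(x)$. Finally, $g^*:=\sup_{s>0}g_s$ is dominated by the Hardy--Littlewood maximal function. The $L\log L$ maximal inequality \cite[Chapters I and III]{Ste70}, applied to $g/\ep$, gives
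\begin{equation}\label{eq:LlogL}
\int_{B_1}g^*\les\ep+\int g\log(1+g/\ep)\qquad\text{for all }\ep>0 .
\end{equation}

\section{$\ep$-regularity for the Keller--Segel system}

This section contains two results.

\begin{proposition}[Caccioppoli inequality]\label{pro:cacc}
Let $I\subset[0,T)$ be an interval with $|I|\le r^2$, and let $0<\ep\le1/2$. If $Y(x_0,r,t)\le\ep$ for all $t\in I$, then
\[
E(x_0,r/8;I)\les\frac{\ep+E(x_0,r;I)}{\log(1/\ep)} .
\]
\end{proposition}

\begin{proposition}[$\ep$-regularity]\label{pro:epsreg}
There is $\ep_1=\ep_1(n)>0$ such that, if $Z(z_0,r)\le\ep_1$, then
\[
\sup_{Q_{r/2}(z_0)}u\les r^{-2}Z(z_0,r).
\]
\end{proposition}

\subsection*{Summary of the method}
There are three steps.

\emph{Step 1. The energy controls the entropy} (Lemma~\ref{lem:entropy}). A dense aggregate disperses unless a strong field holds it together. We quantify this with Moser's logarithmic test function~\cite{Mos64} and a level set argument of Boccardo--Gallou\"et type~\cite{BG89}.

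\emph{Step 2. The entropy controls a large multiple of the energy} (Lemma~\ref{lem:virial}). A small aggregate held by a strong field contracts. The usual virial identity detects this only if we know where the aggregate is. We use instead the entropy of $\Gamma_s*u$, averaged over $s\in(0,1)$. This functional is $O(\ep)$, and diffusion lowers it at a rate bounded by the entropy of $u$. Attraction raises it at a rate at least comparable to the energy weighted by $\log(\theta/\ep)$, up to an error of the size of the energy. The logarithm comes from a sum over scales that telescopes exactly in codimension two.

\emph{Step 3. Propagation of smallness} (Lemma~\ref{lem:step}). The first two steps give Proposition~\ref{pro:cacc}. Consequently $u/\ep$ almost solves the heat equation, and smallness of $Z$ passes to the next scale.

\begin{lemma}[Entropy estimate]\label{lem:entropy}
Let $I\subset(0,T)$ be a compact interval with $|I|\le1$, and suppose that $\int_{B_1}u(\cdot,t)\le\ep\le1/2$ for $t\in I$. Then
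\[
\int_I\int_{B_{1/2}}u\log(1+u/\ep)\les X:=\ep+\int_I\int_{B_1}|\nabla v|^2 .
\]
\end{lemma}

For the rest of the section, $\chi$ is a fixed cut-off between $B_{1/8}$ and $B_{1/4}$. The next lemma does not involve time.

\begin{lemma}[Virial estimate]\label{lem:virial}
Let $0\le f\in C_c^\infty(\R^n)$ with $0<\|f\|_{L^1}\le\ep$, and let $V:=(-\Delta)^{-1}f$. Define
\[
f_s:=\Gamma_s*f,\quad \ell_s:=\log(1+f_s/\ep),\quad \phi_s:=\Gamma_s*\ell_s,\quad \Phi:=\int_0^1\phi_s\,ds .
\]
Then
\begin{equation}\label{eq:virial}
\int f\,\nabla V\cdot\nabla(\chi\Phi)\ge\frac12\int_0^{1/4}\!\!\int\chi f_\rho^2\log\frac{\rho f_\rho}{\ep}\,dx\,d\rho-C\|\nabla V\|_{L^2}^2 .
\end{equation}
\end{lemma}

\begin{lemma}[Morrey estimate]\label{lem:step}
There are $\kappa_0,\ep_0\in(0,1)$, depending only on $n$, such that $Z(z_0,r)\le\ep_0$ implies $Z(z_0,\kappa_0r)\le Z(z_0,r)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
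Let $\eta$ be a cut-off between $B_{1/2}$ and $B_1$. For $0<k\le1$, put $L=\log(1+u/k)$ and $q=u/(k+u)$. Then $q\le1$, and each of $L$, $L^2$ and $q^2$ is at most $u/k$. Multiplying \eqref{KS} by $\eta^2/(k+u)$ gives
\[
\int\eta^2|\nabla L|^2=\frac d{dt}\int\eta^2L+\int\eta^2q\,\nabla L\cdot\nabla v-\int L\,\Delta(\eta^2)-\int q\,\nabla(\eta^2)\cdot\nabla v .
\]
After integrating over $I$ and using Young's inequality, we have
\begin{equation}\label{eq:Lk}
\sup_I\int(\eta L)^2\le\frac\ep k,\qquad\int_I\int|\nabla(\eta L)|^2\les\frac Xk .
\end{equation}
Taking $k=1$ and using $u=-\Delta v$, we obtain
\begin{equation}\label{eq:high}
\int_I\int\eta\,u\log(1+u)=\int_I\int\nabla v\cdot\nabla(\eta L)\les X .
\end{equation}

Let $m(k)$ be the measure of $\{u>k\}\cap(B_{1/2}\times I)$. The Gagliardo--Nirenberg inequality $\int|w|^{2+4/n}\les\|\nabla w\|_{L^2}^2\|w\|_{L^2}^{4/n}$, applied to $w=\eta L$, and \eqref{eq:Lk} give
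\[
m(k)\les\frac Xk\Big(\frac\ep k\Big)^{2/n}\qquad\text{for }0<k\le1 .
\]
We now split the entropy according to the size of $u$. The set $\{u\le\ep\}$ contributes $O(\ep)$. If $j\ge0$ and $2^j\ep\le1$, the set $\{2^j\ep<u\le2^{j+1}\ep\}$ contributes $O((j+1)2^{-2j/n}X)$, which is summable in $j$. The set $\{1<u\le\ep^{-1/n}\}$ contributes at most $C\ep^{-1/n}\log(1/\ep)\,m(1)\les X$. On $\{u>\ep^{-1/n}\}$ we have $\log(1+u/\ep)\le(n+1)\log(1+u)$, and \eqref{eq:high} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:virial}]
Throughout the proof, $0<s\le1$.

\emph{1. Decomposition into scales.}
The function $h(\rho):=\|f_\rho\|_{L^2}^2$ is nonincreasing, and
\begin{equation}\label{eq:H}
V=2\int_0^\infty f_{2\rho}\,d\rho,\qquad\|\nabla V\|_{L^2}^2=2\int_0^\infty h(\rho)\,d\rho .
\end{equation}
Put $\psi_s:=\chi\phi_s$. The left-hand side of \eqref{eq:virial} equals
\[
\int_0^1\!\!\int_0^\infty G(\rho,s)\,d\rho\,ds,\qquad G(\rho,s):=2\int f\,\nabla f_{2\rho}\cdot\nabla\psi_s .
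\]
We call an error \emph{admissible} if it is bounded by $a(\rho,s)h(\rho)$, where $\int a(\rho,s)\,ds\les1$ uniformly in $\rho$, over the range of $s$ under consideration. By \eqref{eq:H}, admissible errors contribute $O(\|\nabla V\|_{L^2}^2)$ to the double integral.

\emph{2. Bounds on the test function.}
Since $f_s\les\ep s^{-n/2}$,
\begin{equation}\label{eq:crude}
0\le\ell_s,\phi_s\les\log(2/s),\qquad|\nabla\phi_s|\les s^{-1/2}\log(2/s).
\end{equation}
We also need bounds without the logarithm. Define
\[
\omega_s:=1+\log_+(f_{2s}/f_{s/2}),
\]
so that $\ell_{2s}-\ell_{s/2}\le\omega_s$. Applying \eqref{eq:G2} twice to $g=1+f/\ep$, we get
\[
\ell_{s/2}(z)-C-\frac{|y-z|^2}{2s}\le\ell_s(y)\le\ell_{2s}(z)+C+\frac{|y-z|^2}{4s}.
\]
Lemma~\ref{lem:heat} also gives
\begin{equation}\label{eq:semi}
\ell_s(y+w)\ge\ell_s(y)+\nabla\ell_s(y)\cdot w-\frac{|w|^2}{4s}.
\end{equation}
Choose $w$ of length $\sqrt s$ in the direction of $\nabla\ell_s(y)$. The last two displays yield
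\[
|\nabla\ell_s(y)|\les s^{-1/2}\omega_s(z)\big(1+|y-z|^2/s\big)\qquad\text{for all }y,z .
\]
Introduce the symmetric matrix
\[
A_s:=2\nabla^2\phi_s+\Gamma_s*(\nabla\ell_s\otimes\nabla\ell_s).
\]
We estimate derivatives of $\phi_s$ and $A_s$ by leaving only first derivatives on $\ell_s$ and moving the others to the kernel. Since also $\phi_s\les s^{-1/2}$, we find
\begin{align}
|\nabla^j\psi_s(y)|&\les s^{-j/2}\omega_s(z)\big(1+|y-z|^2/s\big),&&1\le j\le3,\label{eq:psi}\\
|\nabla^jA_s(z)|&\les s^{-1-j/2}\omega_s(z)^2,&&0\le j\le2.\label{eq:Abound}
\end{align}

The matrix $A_s$ has three further properties, in which the constants matter:
\begin{equation}\label{eq:A}
A_s\ge2\nabla^2\phi_s,\qquad\tr A_s=\p_s\phi_s,\qquad A_s\ge-\frac1{2s}\Id .
\end{equation}
The first is clear. The second follows from $\p_s\ell_s=\Delta\ell_s+|\nabla\ell_s|^2$. For the third, we integrate by parts and complete the square, much as in Huisken's monotonicity formula~\cite{Hui90}. For a unit vector $e$,
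\[
A_s(z)e\cdot e=\int\Gamma_s(y-z)\Big(\p_e\ell_s(y)+\frac{(y-z)\cdot e}{2s}\Big)^2dy-\frac1{2s}.
\]

\emph{3. The range $\rho\ge s/4$.}
We have $|\nabla f_{2\rho}|\les\rho^{-1/2}f_{8\rho}$. By \eqref{eq:G1} and $\log_+a\le a$,
\[
\omega_s\les\log(8\rho/s)+f_{8\rho}/f_{s/2}.
\]
Divide $\R^n$ into cubes $K$ of side $\sqrt s$. On each of them, $|K|^{-1}\int_Kf\les f_{s/2}$, so that $\int_Kf/f_{s/2}\les|K|$. Moreover, $\sup_Kf_{8\rho}\les\inf_Kf_{16\rho}$ by \eqref{eq:G2}. Therefore
\[
\int\frac f{f_{s/2}}f_{8\rho}^2\les h(16\rho),\qquad\text{while}\qquad\int ff_{8\rho}=h(4\rho).
\]
Using \eqref{eq:psi} with $y=z$, we conclude that
\[
|G(\rho,s)|\les(\rho s)^{-1/2}\log(8\rho/s)\,h(\rho).
\]
This is admissible for $s\le4\rho$.

\emph{4. The range $\rho\le s/4$: reduction to a stress.}
Now \eqref{eq:G1} gives $\omega_s\les\log(s/\rho)+f_{2s}/f_{2\rho}$ and $f_\rho\les f_{2\rho}$. Hence
\begin{equation}\label{eq:weighted}
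\int\omega_s^2\,(f_\rho^2+f_{2\rho}^2)\les\log^2(s/\rho)\,h(\rho).
\end{equation}
By symmetrization and the semigroup property,
\begin{multline*}
G(\rho,s)=-\frac1{4\rho}\iiint(x-y)\cdot\big(\nabla\psi_s(x)-\nabla\psi_s(y)\big)\\
\times\Gamma_\rho(x-z)\Gamma_\rho(y-z)f(x)f(y)\,dx\,dy\,dz .
\end{multline*}
Let $D=|x-z|+|y-z|$. By \eqref{eq:psi}, the scalar product differs from $\nabla^2\psi_s(z)(x-y)\cdot(x-y)$ by at most $Cs^{-3/2}\omega_s(z)D^3(1+D^2/s)$. The resulting error in $G$ is bounded by
\[
C\rho^{1/2}s^{-3/2}\int\omega_sf_{2\rho}^2,
\]
which is admissible by \eqref{eq:weighted}. By \eqref{eq:cov}, the main term is $-\int\sigma_\rho:\nabla^2\psi_s$, where
\begin{equation}\label{eq:sigma}
0\le\sigma_\rho:=f_\rho^2(\Id+2\rho\nabla^2\log f_\rho)=f_\rho^2\,\Id-4\rho\,\nabla f_\rho\otimes\nabla f_\rho+\rho\nabla^2(f_\rho^2).
\end{equation}
We have $\int|\sigma_\rho|\le\int\tr\sigma_\rho\le nh(\rho)$. Also $|\nabla^2\psi_s-\chi\nabla^2\phi_s|\les s^{-1/2}\log(2/s)$ by \eqref{eq:crude}. Thus, up to admissible errors, $G(\rho,s)$ equals
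\[
G_0(\rho,s):=-\int\chi\,\sigma_\rho:\nabla^2\phi_s .
\]

\emph{5. Telescoping.}
Combining \eqref{eq:A} and \eqref{eq:sigma}, we have the pointwise inequality
\[
-2\sigma_\rho:\nabla^2\phi_s\ge-\sigma_\rho:A_s\ge-f_\rho^2\,\p_s\phi_s-\frac{2\rho}s|\nabla f_\rho|^2-\rho\nabla^2(f_\rho^2):A_s .
\]
Since $2|\nabla f_\rho|^2=(\Delta-\p_\rho)f_\rho^2$, an integration by parts in $\rho$ gives
\[
\int_0^{s/4}2\rho|\nabla f_\rho|^2\,d\rho\le\int_0^{s/4}\big(f_\rho^2+\rho\Delta(f_\rho^2)\big)\,d\rho .
\]
It follows that
\begin{multline*}
2\int_0^{s/4}G_0\,d\rho\ge-\int_0^{s/4}\!\!\int\chi f_\rho^2\,\p_s(\phi_s+\log s)\,dx\,d\rho\\
-\int_0^{s/4}\rho\int f_\rho^2\Big(\frac{\Delta\chi}s+\dv\dv(\chi A_s)\Big)dx\,d\rho .
\end{multline*}
By \eqref{eq:Abound} and \eqref{eq:weighted}, the last integrand in $\rho$ is $O(\rho s^{-2}\log^2(s/\rho)h(\rho))$, which is admissible. We integrate the first term over $s\in(0,1)$ and exchange the order of integration. The result is
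\[
\int_0^{1/4}\!\!\int\chi f_\rho^2\,\big(\phi_{4\rho}+\log(4\rho)-\phi_1\big)\,dx\,d\rho .
\]
Here $\phi_1\les1$. Averaging \eqref{eq:semi} against $\Gamma_s(w)\,dw$ gives $\phi_s\ge\ell_s-n/2$. Hence $\phi_{4\rho}\ge\log(f_\rho/\ep)-C$ by \eqref{eq:G1}, and \eqref{eq:virial} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:cacc}]
By scaling and monotone convergence, we may assume that $x_0=0$, $r=1$, and $I\subset(0,T)$ is compact. Let $X$ be as in Lemma~\ref{lem:entropy}.

\emph{1. Localization.}
Let $\zeta$ be a cut-off between $B_{3/8}$ and $B_{1/2}$. At each $t\in I$, put $f=\zeta u$ and use the notation of Lemma~\ref{lem:virial}. By Sobolev's inequality,
\[
\|\nabla V\|_{L^2}^2=\int\nabla v\cdot\nabla(\zeta V)\les\|\nabla v\|_{L^2(B_1)}\|\nabla V\|_{L^2}.
\]
The difference $v-V$ is the potential of $(1-\zeta)u$, so its gradient on $B_{1/4}$ is $O(Y(0,1,t))$. Thus
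\begin{equation}\label{eq:Vv}
\|\nabla V\|_{L^2}\les\|\nabla v\|_{L^2(B_1)},\qquad\|\nabla v-\nabla V\|_{L^\infty(B_{1/4})}\les\ep .
\end{equation}

\emph{2. The averaged entropy.}
Let $\Psi(a):=\int_0^a\log(1+b/\ep)\,db$ and
\[
J(t):=\int_0^1\!\!\int\chi\,\Psi(f_s)\,dx\,ds .
\]
Then $0\le J\les\ep$ by \eqref{eq:crude}. We have $J'=\int\zeta\xi\,\p_tu$, where
\[
\xi:=\int_0^1\Gamma_s*(\chi\ell_s)\,ds .
\]
The kernel $\Gamma_s(x-y)(\chi(y)-\chi(x))$ and its $x$-derivatives up to second order have $L^1_y$ norm $O(s^{-1/2})$. Together with \eqref{eq:crude}, this gives
\[
\|\xi\|_{C^1}+\|\Phi\|_{C^1}+\|\xi-\chi\Phi\|_{C^2}\les1 .
\]
Since $\Delta f_s=\p_sf_s$, the diffusion contributes to $J'$ the term
\begin{align*}
\int u\,\Delta(\zeta\xi)=\int f\Delta\xi+O(\ep)&=\int\chi\big(\Psi(f_1)-\Psi(f)\big)+O(\ep)\\
&\ge-\int f\log(1+f/\ep)-C\ep .
\end{align*}
Since $\zeta\xi=\chi\Phi+\zeta(\xi-\chi\Phi)$, the drift contributes
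\begin{align*}
\int\TT:\nabla^2(\zeta\xi)&=\int u\,\nabla v\cdot\nabla(\chi\Phi)+O\big(\|\nabla v\|_{L^2(B_1)}^2\big)\\
&=\int f\,\nabla V\cdot\nabla(\chi\Phi)+O\big(\ep^2+\|\nabla v\|_{L^2(B_1)}^2\big).
\end{align*}
We integrate over $I$. Lemmas~\ref{lem:entropy} and~\ref{lem:virial}, with \eqref{eq:Vv}, yield
\begin{equation}\label{eq:logweight}
\int_I\int_0^{1/4}\!\!\int\chi f_\rho^2\log\frac{\rho f_\rho}\ep\,dx\,d\rho\,dt\le CX .
\end{equation}

\emph{3. Scales of low density.}
We use
\[
\log\frac{\rho f_\rho}\ep\ge\log\frac1\ep-\log_+\frac1{\rho f_\rho}
\]
and estimate the last term in the manner of Hedberg~\cite{Hed72}. Since $a^2\log_+(1/a)\les\min(1,a^{3/2})$,
\[
\int_0^\infty f_\rho^2\log_+\frac1{\rho f_\rho}\,d\rho\les\int_0^\infty\min\big(1,(\rho f^*)^{3/2}\big)\frac{d\rho}{\rho^2}=3f^* .
\]
By \eqref{eq:LlogL} and Lemma~\ref{lem:entropy}, $\int_I\int\chi f^*\les X$. So \eqref{eq:logweight} implies
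\begin{equation}\label{eq:gain}
\int_I\int_0^{1/4}\!\!\int\chi f_\rho^2\,dx\,d\rho\,dt\les\frac X{\log(1/\ep)} .
\end{equation}

\emph{4. Recovering the energy.}
Let $V_\rho=\Gamma_\rho*V$, so that $\p_\rho V_\rho=\Delta V_\rho=-f_\rho$. Then
\[
-\frac d{d\rho}\int\chi|\nabla V_\rho|^2=2\int\chi f_\rho^2-2\int f_\rho\,\nabla\chi\cdot\nabla V_\rho .
\]
We integrate from $0$ to $\rho_0=\ep^{1/n}/4$. By Cauchy--Schwarz and \eqref{eq:H}, the last term contributes $O(\rho_0^{1/2}\|\nabla V\|_{L^2}^2)$. Furthermore,
\[
\|\nabla V_{\rho_0}\|_{L^2}^2=2\int_{\rho_0}^\infty\|f_\rho\|_{L^2}^2\,d\rho\les\ep^2\rho_0^{1-n/2}\les\ep^{3/2}.
\]
With \eqref{eq:Vv} and \eqref{eq:gain}, we conclude that
\[
\int_I\int\chi|\nabla v|^2\les\ep^{3/2}+\ep^{\frac1{2n}}X+\frac X{\log(1/\ep)}\les\frac X{\log(1/\ep)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Translate and rescale so that $z_0=0$ and $r=1$. Let $\ep=Z(0,1)\le1/2$, $\delta=1/\log(1/\ep)$, and $0<\kappa\le1/16$. Proposition~\ref{pro:cacc} gives
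\begin{equation}\label{eq:smallE}
\int_{-1}^0\int_{B_{1/8}}|\nabla v|^2\les\delta\ep .
\end{equation}
Fix $\eta\in C_c^\infty(B_{1/8}\times(-1,1);[0,1])$ equal to $1$ on $B_{1/16}\times[-1/2,0]$. For $t'\in[-\kappa^2,0]$ and $\rho\in[\kappa,1/16]$, consider
\[
\varphi(x,t)=\eta(x,t)\,\Gamma_{t'-t+\rho^2}(x),\qquad t\le t' .
\]
Then $|(\p_t+\Delta)\varphi|\les1$ and $|\nabla^2\varphi|\les\kappa^{-n-2}$, while $\rho^{-n}\les\varphi(\cdot,t')$ on $B_\rho$. Hence \eqref{eq:weak} and \eqref{eq:smallE} imply
\[
\theta(0,\rho,t')\les\rho^2(1+\kappa^{-n-2}\delta)\,\ep .
\]
Inserting this into \eqref{eq:split} and using \eqref{eq:smallE} again, we get
\[
Z(0,\kappa)\le C(\kappa+\kappa^{-n-1}\delta)\,\ep .
\]
It remains to choose $\kappa=\kappa_0$ small and then $\ep_0$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:epsreg}]
Again let $z_0=0$, $r=1$ and $\ep=Z(0,1)$. For $z\in\overline{Q_{3/4}(0)}$, \eqref{eq:mono} gives $Z(z,1/4)\le4^n\ep$. If $4^n\ep_1\le\ep_0$, we may iterate Lemma~\ref{lem:step}. Using \eqref{eq:mono} for the intermediate radii, we find
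\begin{equation}\label{eq:morrey}
Y(x,\rho,t)\les\ep\qquad\text{for }(x,t)\in\overline{Q_{3/4}(0)},\ 0<\rho\le1/4 .
\end{equation}
Let $d(x,t)=\frac34-\max(|x|,|t|^{1/2})$, and let $z_1$ maximize $d^2u$ over $\overline{Q_{3/4}(0)}$. Put
\[
\rho=\min\big(d(z_1)/2,\ u(z_1)^{-1/2}\big).
\]
On $Q_\rho(z_1)$ we have $d\ge d(z_1)/2$, and hence $u\le4u(z_1)\le4\rho^{-2}$. For $(x,t)\in Q_{\rho/2}(z_1)$, it follows that
\[
|\nabla v(x,t)|\les\rho\sup_{B_{\rho/2}(x)}u(\cdot,t)+\rho^{-1}Y(x,\rho/2,t)\les\rho^{-1}.
\]
Thus, after rescaling, $u$ solves a linear equation in divergence form with bounded drift. The local maximum estimate \cite[Chapter VI]{Lie96} and \eqref{eq:morrey} give
\[
u(z_1)\le C\rho^{-n-2}\iint_{Q_{\rho/2}(z_1)}u\le C'\ep\rho^{-2}.
\]
If $C'\ep_1<1$, this forces $\rho=d(z_1)/2$. Then $\max d^2u\les\ep$, which proves the claim.
\end{proof}

\section{Proof of localized smoothing}

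We first derive the background bounds from conservation of mass. This also provides the measure $\mu$ that appears in Theorem~\ref{thm:local} when $t_1=T$.

\begin{lemma}[Energy at large scales]\label{lem:energy}
There is $\ep_2=\ep_2(n)>0$ with the following property. Let $I\subset[0,T)$ be an interval with $|I|\le r^2$. If $Y(x_0,\rho,t)\le\ep\le\ep_2$ for all $\rho\ge r$ and $t\in I$, then
\[
E(x_0,r;I)\le\frac{C\ep}{\log(1/\ep)}\le\ep .
\]
In particular, this holds with $\ep=Mr^{2-n}$ whenever $Mr^{2-n}\le\ep_2$.
\end{lemma}

\begin{proof}
We may assume that $I$ is compact. Then $\nabla v$ is bounded on $\R^n\times I$, so $\overline E:=\sup_{\rho\ge r}E(x_0,\rho;I)$ is finite. Proposition~\ref{pro:cacc}, applied at the radii $8\rho$, gives $\overline E\les(\ep+\overline E)/\log(1/\ep)$. For small $\ep_2$, the term $\overline E$ on the right can be absorbed.
\end{proof}

\begin{lemma}[The terminal measure]\label{lem:mu}
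Suppose that $T<\infty$. Then $\nabla v\in L^2(B_R\times(0,T))$ for every $R$, and
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\ \sup_{t<T}\int_{|x|>R}u(x,t)\,dx=0 .
\end{equation}
There is a measure $\mu$ such that $\int u(\cdot,t)\varphi\to\int\varphi\,d\mu$ as $t\uparrow T$, for every bounded continuous $\varphi$.
\end{lemma}

\begin{proof}
For large $R$, Lemma~\ref{lem:energy} gives
\[
\int_0^T\!\!\int_{B_R}|\nabla v|^2\les\frac{MR^2}{\log(R^{n-2}/M)} .
\]
Use a cut-off between $B_{R/2}$ and $B_R$ in \eqref{eq:weak}. By conservation of mass,
\[
\int_{|x|>R}u(\cdot,t)\le\int_{|x|>R/2}u_0+\frac{CMT}{R^2}+\frac{CM}{\log(R^{n-2}/M)},
\]
which proves \eqref{eq:tight}. For $\varphi\in C_c^\infty(\R^n)$, the right-hand side of \eqref{eq:weak} is integrable on $(0,T)$, so $\int u(\cdot,t)\varphi$ has a limit. By \eqref{eq:tight}, the convergence extends to bounded continuous $\varphi$.
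\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $x_0=0$ and write $W(\rho)=W(0,\rho;I)$. We will choose, in this order and depending only on $n$, constants $\kappa\le1/16$, $K\ge1/\kappa$, $\ep\le1/2$ and $\ep_*\le\ep$. Put $\delta=1/\log(1/\ep)$.

\emph{Step 1. Descent over one scale.}
We claim that
\begin{equation}\label{eq:descent}
Kr\le\rho\le R\ \text{ and }\ W(\rho)\le\ep\quad\Longrightarrow\quad W(\kappa\rho)\le\ep .
\end{equation}
Under these hypotheses, $|I|\le K^{-2}\rho^2$. By Proposition~\ref{pro:cacc},
\begin{equation}\label{eq:flux}
\int_I\int_{B_{\rho/8}}\big(u+|\nabla v|^2\big)\les(K^{-2}+\delta)\,\ep\rho^n .
\end{equation}
Let $\lambda\in[\kappa\rho,\rho/16]$, so that $r\le2\lambda\le R$. Integrate \eqref{eq:weak} between $t_1$ and any $t\in I$, with a cut-off between $B_\lambda$ and $B_{2\lambda}$. By \eqref{eq:onetime} and \eqref{eq:flux},
\[
\theta(0,\lambda,t)\le2^{n-2}\ep_*+C\kappa^{-n}(K^{-2}+\delta)\,\ep .
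\]
Together with \eqref{eq:split} and \eqref{eq:flux}, this gives
\[
W(\kappa\rho)\le16^{n-1}\kappa\ep+C\kappa^{-n}K^{-2}\ep+C\kappa^{-n}\delta\ep+C\ep_* .
\]
We choose $\kappa$, $K$, $\ep$ and $\ep_*$ successively so that each of the four terms is at most $\ep/4$. This proves \eqref{eq:descent}. When choosing $\ep$, we also make $(2K)^n\ep$ as small as the next step requires.

\emph{Step 2. Conclusion.}
Assumption \eqref{eq:background} says that $W(R)\le\ep_*$. Let $j\ge0$ be the first integer with $\rho:=\kappa^jR<Kr$. Then $\rho\ge r$, and $W(\rho)\le\ep$ by \eqref{eq:descent}. For $r'\in[r/2,r)$ and $t'=t_0-r^2+r'^2$, \eqref{eq:mono} gives
\[
Z((0,t'),r')\le(2K)^n\ep .
\]
By Proposition~\ref{pro:epsreg}, $u\le r^{-2}$ in $Q_{r'/2}(0,t')$. We finish by letting $r'\uparrow r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Let $I=[t_1,t_1+r^2)$. For large $R$, Lemma~\ref{lem:energy} gives $W(x_0,R;I)\le2MR^{2-n}\le\ep_*$. Hence Theorem~\ref{thm:local} applies.
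\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:late}]
Let $t\in(0,T)$ and $r=\sqrt t$, and suppose that $Mr^{2-n}\le\min(\ep_1/2,\ep_2)$. By Lemma~\ref{lem:energy}, $Z((x,t),r)\le2Mr^{2-n}$ for every $x$. Proposition~\ref{pro:epsreg} then gives $u(x,t)\les Mt^{-n/2}$. If $T<\infty$, this bound cannot hold for all $t$ near $T$, by Proposition~\ref{pro:lwp}. Both assertions follow.
\end{proof}

\section{Proof of concentration}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
The convergence to a measure $\mu$ of mass $M$ is contained in Lemma~\ref{lem:mu}. We define $\theta(x,\rho,T)$ and $Y(x,\rho,T)$ using $\mu$, and set $\gamma=\ep_*/n$.

\emph{1. The density criterion.}
If $x\notin\cS$, then $\mu$ has a bounded density near $x$, so $\theta(x,\rho,T)\to0$ as $\rho\to0$.

Conversely, suppose that $\limsup_{\rho\to0}\theta(x,\rho,T)<\gamma$. The formula expressing $Y$ in terms of $\theta$ gives $\limsup_{\rho\to0}Y(x,\rho,T)<(n-1)\gamma$. We can therefore fix $R>0$ such that
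\[
Y(x,R,T)<\ep_*\qquad\text{and}\qquad\sup_{0<\rho\le R}\theta(x,\rho,T)\le\ep_* .
\]
By Lemma~\ref{lem:mu}, $Y(x,R,t)\to Y(x,R,T)$ as $t\uparrow T$, and $E(x,R;[T-r^2,T))\to0$ as $r\to0$. So \eqref{eq:background} holds with $x_0=x$ and $t_0=T$ if $r$ is small. Theorem~\ref{thm:local} with $t_1=T$ shows that $x\notin\cS$. This proves \eqref{eq:conc}.

\emph{2. No blow-up at spatial infinity.}
Let $r=\sqrt{T/2}$. For $\rho\ge r$, $t<T$ and $x\ne0$,
\[
Y(x,\rho,t)\le r^{2-n}\int_{|y|>|x|/2}u(y,t)\,dy+M(|x|/2)^{2-n}.
\]
By \eqref{eq:tight}, the right-hand side tends to zero as $|x|\to\infty$, uniformly in $t$. Lemma~\ref{lem:energy} and Proposition~\ref{pro:epsreg} then show that $u(x,t)\les r^{-2}$ for large $|x|$ and $T/2\le t<T$. Thus $\cS$ is bounded, and it is closed by definition. If it were empty, a covering argument would show that $u$ is bounded up to time $T$, contrary to Proposition~\ref{pro:lwp}.
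\end{proof}

\appendix
\section{$L^1\cap L^\infty$ solution theory}

We record the standard facts about the Cauchy problem that were used above. See \cite{Bil95,CPZ04,SW19} for the local theory in various classes.

\begin{proposition}\label{pro:lwp}
Let $0\le u_0\in L^1\cap L^\infty(\R^n)$ have mass $M>0$. Then \eqref{KS} has a unique maximal mild solution
\[
u\in C([0,T);L^1)\cap L^\infty_{\rm loc}([0,T);L^\infty).
\]
It is smooth and positive for $t>0$, and it has mass $M$. The field $\nabla v$ belongs to $L^\infty_{\rm loc}([0,T);L^\infty)$. If $T<\infty$, then $\|u(\cdot,t)\|_{L^\infty}\to\infty$ as $t\uparrow T$.
\end{proposition}

Indeed, $\|\nabla v\|_{L^\infty}\les\|u\|_{L^1}+\|u\|_{L^\infty}$ and $\|\nabla\Gamma_t\|_{L^1}\les t^{-1/2}$. The Duhamel map is therefore a contraction on a ball of $L^\infty(0,\tau;L^1\cap L^\infty)$, with $\tau$ depending only on $n$ and on a bound for $\|u_0\|_{L^1\cap L^\infty}$. The remaining assertions follow from linear parabolic theory.

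\begin{thebibliography}{BCKSV99}\small

\bibitem[ABP23]{ABP23} D. Albritton, T. Barker, and C. Prange. Localized smoothing and concentration for the Navier--Stokes equations in the half space. \emph{J. Funct. Anal.} 284 (2023).

\bibitem[AFP00]{AFP00} L. Ambrosio, N. Fusco, and D. Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem[BP20]{BP20} T. Barker and C. Prange. Localized smoothing for the Navier--Stokes equations and concentration of critical norms near singularities. \emph{Arch. Ration. Mech. Anal.} 236 (2020).

\bibitem[Bil95]{Bil95} P. Biler. The Cauchy problem and self-similar solutions for a nonlinear parabolic equation. \emph{Studia Math.} 114 (1995).

\bibitem[BG89]{BG89} L. Boccardo and T. Gallou\"et. Non-linear elliptic and parabolic equations involving measure data. \emph{J. Funct. Anal.} 87 (1989).

\bibitem[BCKSV99]{BCKSV99} M. P. Brenner, P. Constantin, L. P. Kadanoff, A. Schenkel, and S. C. Venkataramani. Diffusion, attraction and collapse. \emph{Nonlinearity} 12 (1999).

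\bibitem[BDPM25]{BDPM25} F. Buseghin, J. D\'avila, M. del Pino, and M. Musso. Finite-time blow-up for the three dimensional axially symmetric Keller--Segel system. arXiv:2508.08103.

\bibitem[CKN82]{CKN82} L. Caffarelli, R. Kohn, and L. Nirenberg. Partial regularity of suitable weak solutions of the Navier--Stokes equations. \emph{Comm. Pure Appl. Math.} 35 (1982).

\bibitem[CS26]{CS26} L. D. Chabi and Ph. Souplet. Sharp macroscopic blow-up behavior for the parabolic-elliptic Keller--Segel system in dimensions $n\ge3$. arXiv:2601.14469.

\bibitem[CGMN23]{CGMN23} C. Collot, T.-E. Ghoul, N. Masmoudi, and V. T. Nguyen. Collapsing-ring blowup solutions for the Keller--Segel system in three dimensions and higher. \emph{J. Funct. Anal.} 285 (2023).

\bibitem[CGMN24]{CGMN24} C. Collot, T.-E. Ghoul, N. Masmoudi, and V. T. Nguyen. Singularity formed by the collision of two collapsing solitons in interaction for the 2D Keller--Segel system. arXiv:2409.05363.

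\bibitem[CPZ04]{CPZ04} L. Corrias, B. Perthame, and H. Zaag. Global solutions of some chemotaxis and angiogenesis systems in high space dimensions. \emph{Milan J. Math.} 72 (2004).

\bibitem[GMS11]{GMS11} Y. Giga, N. Mizoguchi, and T. Senba. Asymptotic behavior of type I blowup solutions to a parabolic-elliptic system of drift-diffusion type. \emph{Arch. Ration. Mech. Anal.} 201 (2011).

\bibitem[Ham93]{Ham93} R. S. Hamilton. A matrix Harnack estimate for the heat equation. \emph{Comm. Anal. Geom.} 1 (1993).

\bibitem[Hed72]{Hed72} L. I. Hedberg. On certain convolution inequalities. \emph{Proc. Amer. Math. Soc.} 36 (1972).

\bibitem[HMV97]{HMV97} M. A. Herrero, E. Medina, and J. J. L. Vel\'azquez. Finite-time aggregation into a single point in a reaction-diffusion system. \emph{Nonlinearity} 10 (1997).

\bibitem[HNS25]{HNS25} T. Y. Hou, V. T. Nguyen, and P. Song. Axisymmetric type II blowup solutions to the three-dimensional Keller--Segel system. Preprint, 2025.

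\bibitem[HQSW26]{HQSW26} T. Y. Hou, X. Qin, P. Song, and Z. Wang. On the stability of type II blowup for the Keller--Segel system in high dimensions. arXiv:2609.16467.

\bibitem[Hui90]{Hui90} G. Huisken. Asymptotic behavior for singularities of the mean curvature flow. \emph{J. Differential Geom.} 31 (1990).

\bibitem[J\v S14]{JS14} H. Jia and V. \v Sver\'ak. Local-in-space estimates near initial time for weak solutions of the Navier--Stokes equations and forward self-similar solutions. \emph{Invent. Math.} 196 (2014).

\bibitem[KMT21]{KMT21} K. Kang, H. Miura, and T.-P. Tsai. Regular sets and an $\epsilon$-regularity theorem in terms of initial data for the Navier--Stokes equations. \emph{Pure Appl. Anal.} 3 (2021).

\bibitem[LR13]{LR13} P. G. Lemari\'e-Rieusset. Small data in an optimal Banach space for the parabolic-parabolic and parabolic-elliptic Keller--Segel equations in the whole space. \emph{Adv. Differential Equations} 18 (2013).

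\bibitem[Lie96]{Lie96} G. M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.

\bibitem[Lin98]{Lin98} F. Lin. A new proof of the Caffarelli--Kohn--Nirenberg theorem. \emph{Comm. Pure Appl. Math.} 51 (1998).

\bibitem[Mos64]{Mos64} J. Moser. A Harnack inequality for parabolic differential equations. \emph{Comm. Pure Appl. Math.} 17 (1964).

\bibitem[SS01]{SS01} T. Senba and T. Suzuki. Chemotactic collapse in a parabolic-elliptic system of mathematical biology. \emph{Adv. Differential Equations} 6 (2001).

\bibitem[Ser12]{Ser12} G. Seregin. A certain necessary condition of potential blow up for Navier--Stokes equations. \emph{Comm. Math. Phys.} 312 (2012).

\bibitem[SW19]{SW19} Ph. Souplet and M. Winkler. Blow-up profiles for the parabolic-elliptic Keller--Segel system in dimensions $n\ge3$. \emph{Comm. Math. Phys.} 367 (2019).

\bibitem[Ste70]{Ste70} E. M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

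\bibitem[ST08]{ST08} T. Suzuki and F. Takahashi. Capacity estimate for the blow-up set of parabolic equations. \emph{Math. Z.} 259 (2008).

\end{thebibliography}

\end{document}
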